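\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\id}{\mathrm{id}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\PGammaL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\PGammaU}{\mathrm{P}\Gamma\mathrm{U}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Ree}{\mathrm{Ree}}

\begin{document}

\title{Tiling groups of Lie rank one\\ by their point stabilizers}
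\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subset $Y$ of a transitive permutation group $G$ is sharply transitive if each point is sent to each point by exactly one member of $Y$, or equivalently, if $Y$ forms a tiling of $G$ with every point stabilizer. By 1990, Thas, Bader and Lunardon had determined the sharply transitive subsets of $\PGL_2(q)$. We solve the same problem for the other three families of Lie rank one: in their $2$-transitive actions, the groups $\PGU_3(q)$ with $q\geq3$ and the simple Suzuki and Ree groups have no sharply transitive subset. Our argument also allows field automorphisms, and it classifies the sharply transitive subsets of all almost simple groups of Lie rank one in characteristic at least $5$. The main step shows that a sharply transitive set containing the identity fixes a nonzero vector in a twisted permutation module.
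\end{abstract}

\section{Introduction}\label{sec:intro}

Let a finite group $G$ act transitively on a set $\Omega$, on the left. A subset $Y$ of $G$ is \emph{sharply transitive} if, for all $u,v\in\Omega$, exactly one $y\in Y$ satisfies $yu=v$. In the language of tilings, this says that $(Y,G_u)$ is a tiling of $G$ for every point $u$: each element of $G$ has a unique expression $yx$ with $y\in Y$ and $x\in G_u$. Translates of a sharply transitive set are again sharply transitive. So nothing is lost by assuming that $Y$ contains the identity $\id$, and we then call $Y$ \emph{normalized}. The nonidentity elements of a normalized set have no fixed points.

A regular subgroup is sharply transitive, but there are usually many other examples. In the symmetric group, the rows of any Latin square form one. It is a natural problem to decide which finite $2$-transitive groups contain a sharply transitive subset. Those of affine type contain a regular normal subgroup, so the problem concerns almost simple groups. Four of the infinite families of these have Lie rank one, with socles $\PSL_2(q)$, $\PSU_3(q)$, $\Sz(q)$ and $\Ree(q)$. For the first, the classification of the flocks of a hyperbolic quadric gives the following theorem.

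\begin{theorem}[Thas~\cite{Thas1975,Thas1990}, Bader--Lunardon~\cite{BL1989}]\label{thm:TBL}
Every normalized subset of $\PGL_2(q)$ that is sharply transitive on the projective line is a subgroup.
\end{theorem}

Shorter proofs were found by Durante and Siciliano~\cite{DS2003} and by Eberhard~\cite{Eberhard2021}. They rest on the geometry of the quadric or on calculations with fractional linear maps. As far as we know, the literature contains no analogue for the unitary, Suzuki or Ree groups, and no classification for $\PGammaL_2(q)$.

We take the tiling viewpoint from the work of Fang and Xia~\cite{FX2025} on tilings of $S_n$ by transpositions. They let the sum $\overline{Y}$ of the elements of a tiling complement act on permutation modules. By playing $\overline{Y}$ against an operator that commutes with the group, they show that $\overline{Y}$ has rank one on many of these modules, which means that $Y$ is highly transitive. We work with permutation modules twisted by a linear character of the point stabilizer. A product argument is applied to a homomorphism between two twisted modules, and again $\overline{Y}$ turns out to have rank one. In a twisted module, this forces $Y$ into a proper subgroup.

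\subsection{Main results}\label{subsec:main}

We begin with a statement about arbitrary $2$-transitive actions, which need not be faithful.

\begin{theorem}\label{thm:general}
Let a finite group $G$ act $2$-transitively on $\Omega$, and let $w\in G$ interchange two distinct points $u_0$ and $v_0$. Put $P:=G_{u_0}$ and $H:=G_{u_0}\cap G_{v_0}$. Suppose that $\alpha$ and $\beta$ are linear characters of $P$ such that
\begin{equation}\label{eq:compatible}
\alpha(h)\,\beta(w^{-1}hw)=1\quad\text{for all }h\in H.
\end{equation}
Then $\alpha\beta$ is trivial on $\langle Y\rangle\cap P$ for every normalized sharply transitive subset $Y$ of $G$.
\end{theorem}

Now let $q=p^f$ with $p$ prime, and let $T$ be one of the simple groups
\[
\PSL_2(q)\ (q\geq4),\quad \PSU_3(q)\ (q\geq3),\quad \Sz(q)\ (q\geq8),\quad \Ree(q)\ (q\geq27).
\]
Every group $G$ with $T\leq G\leq\Aut(T)$ acts $2$-transitively on the set $\Omega$ of Sylow $p$-subgroups of $T$. The degrees are $q+1$, $q^3+1$, $q^2+1$ and $q^3+1$, respectively, and we always use this action. Let $T^*$ be $\PGL_2(q)$ or $\PGU_3(q)$ in the first two cases and $T$ in the other two. Let $\F:=\F_{q^2}$ in the unitary case and $\F:=\F_q$ otherwise. Then $\Aut(T)/T^*$ is the Galois group of $\F$ over $\F_p$. We write $s(G)$ for the order of the subfield of $\F$ fixed by the image of $G$, and we consider the condition
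\begin{equation}\label{eq:star}
s(G)-1\ \text{ does not divide }\ q+1.
\end{equation}
A \emph{Singer subgroup} of $\PGL_2(q)$ is a conjugate of the regular cyclic subgroup $\F_{q^2}^\times/\F_q^\times$.

\begin{theorem}\label{thm:main}
Let $T\leq G\leq\Aut(T)$ satisfy~\eqref{eq:star}, and let $Y$ be a normalized sharply transitive subset of $G$. Then $T=\PSL_2(q)$, and one of the following holds:
\begin{enumerate}[{\rm(a)}]
\item $Y$ lies in the normalizer in $\PGammaL_2(q)$ of a Singer subgroup.
\item $q=11$, $23$ or $59$, and $Y$ is a subgroup $A_4$, $S_4$ or $A_5$, respectively.
\end{enumerate}
\end{theorem}

\begin{remark}
Write $s(G)=p^j$. If $j$ divides $f$, then $q+1\equiv2\pmod{p^j-1}$. Otherwise $T$ is unitary, $j=2i$ with $f/i$ an odd integer, and $q+1\equiv p^i+1\pmod{p^{2i}-1}$. Hence~\eqref{eq:star} fails only when $s(G)\leq3$, or when $s(G)=4$ and $T=\PSU_3(2^f)$ with $f$ odd. In particular, it holds for every $G\leq T^*$, and for every $G$ when $p\geq5$. The groups for which it fails are not covered by this paper.
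\end{remark}

The sets in case~(a) are described explicitly in Subsection~\ref{subsec:other}. The next two corollaries answer the existence question, the first being immediate from Theorem~\ref{thm:main} and the remark.

\begin{corollary}\label{cor:none}
There is no sharply transitive subset in $\PGU_3(q)$ with $q\geq3$, in $\Sz(q)$ with $q\geq8$, in $\Ree(q)$ with $q\geq27$, or in $\PGammaU_3(q)$ with $p\geq5$.
\end{corollary}

For odd $q$, let $\eta$ be the quadratic character of $\F_q^\times$. If $q\equiv1\pmod4$ and $g\in\PGammaL_2(q)$ is given by the field automorphism $\lambda\mapsto\lambda^{p^i}$ followed by a matrix $A$, set
\[
\varepsilon(g):=\eta(\det A)\,(-1)^{(p^i-1)/2}.
\]
This defines a homomorphism $\varepsilon\colon\PGammaL_2(q)\to\{\pm1\}$.

\begin{corollary}\label{cor:existence}
Let $T\leq G\leq\Aut(T)$ satisfy~\eqref{eq:star}. Then $G$ contains a sharply transitive subset if and only if $T=\PSL_2(q)$ and either $q\not\equiv1\pmod4$ or $\varepsilon$ is nontrivial on $G$.
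\end{corollary}

\subsection{Related work}

Sharply $2$-transitive sets are equivalent to finite affine planes. Their existence in given $2$-transitive groups was studied by Lorimer, by O'Nan~\cite{ONan1985}, and by Grundh\"ofer and M\"uller~\cite{GM2009}. A parallel class of the plane yields a sharply transitive subset, so excluding the latter is the stronger statement.

M\"uller and Nagy~\cite{MN2011} used congruences to exclude sharply transitive subsets from $M_{22}$ and from symplectic groups of even characteristic acting on nonzero vectors. Our treatment of two small groups in Lemma~\ref{lem:small} is in the spirit of~\cite{MN2011,ONan1985}. Recently, Bamberg and Mattheus~\cite{BM2026} showed that $\SL_2(q)$, acting on nonzero vectors, has no sharply transitive subset for $q\geq13$. Sharply transitive subsets of a simple group $T$ also arise as obstructions to synchronization for the diagonal action of $T\times T$; see~\cite{BGLR2022}.

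The proof of Lemma~\ref{lem:rankone} evaluates one product in two ways. This device goes back to Segre's lemma of tangents~\cite{Segre1955}, and arguments of that type also lie behind earlier proofs of Theorem~\ref{thm:TBL}.

\subsection{Organization}

Section~\ref{sec:prelim} sets up the twisted modules and lists the facts we need about groups of rank one. In Section~\ref{sec:proofs} we prove three lemmas, deduce Theorems~\ref{thm:general} and~\ref{thm:main}, and then obtain Corollary~\ref{cor:existence} and an application to Minkowski planes. Section~\ref{sec:discussion} describes what remains open.

\section{Group-theoretic preliminaries}\label{sec:prelim}

\subsection{Twisted permutation modules}\label{subsec:modules}

For a subset $Y$ of a finite group $G$, write $\overline{Y}:=\sum_{y\in Y}y\in\mathbb{C}G$. The following fact is standard.

\begin{lemma}\label{lem:vanish}
If $Y\subseteq G$ is sharply transitive on $\Omega$, then $\sum_{y\in Y}\chi(y)=0$ for every nontrivial irreducible constituent $\chi$ of the permutation character.
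\end{lemma}

\begin{proof}
In the permutation module, $\overline{Y}$ sends every basis vector to the sum of all basis vectors. It therefore annihilates the submodule of vectors with coordinate sum $0$, and $\chi$ is a constituent of this submodule.
\end{proof}

Take $G$, $\Omega$, $u_0$, $v_0$, $w$, $P$ and $H$ as in Theorem~\ref{thm:general}. For each $u\in\Omega$ choose $t_u\in G$ with $t_uu_0=u$, where $t_{u_0}=\id$ and $t_{v_0}=w$. Given a linear character $\gamma$ of $P$, define
\[
\gamma(g,u):=\gamma\big(t_{gu}^{-1}\,g\,t_u\big)\quad\text{for }g\in G\text{ and }u\in\Omega.
\]
Then $\gamma(\id,u)=1$, and for all $g,g'\in G$, $x\in P$ and $h\in H$ we have
\begin{gather}
\gamma(gg',u)=\gamma(g,g'u)\,\gamma(g',u),\label{eq:cocycle}\\
\gamma(x,u_0)=\gamma(x),\qquad\gamma(h,v_0)=\gamma(w^{-1}hw).\label{eq:values}
\end{gather}
By~\eqref{eq:cocycle}, the rule $g\,e_u:=\gamma(g,u)\,e_{gu}$ makes the complex vector space with basis $\{e_u\mid u\in\Omega\}$ into a $\mathbb{C}G$-module. We denote it by $M^\gamma$. It is the module induced from $\gamma$, and it is the permutation module when $\gamma$ is trivial.

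\subsection{Groups of Lie rank one}

We use the notation of Subsection~\ref{subsec:main}, and refer to~\cite{Carter1972} and~\cite[\S7.7]{DM1996} for the structure of these groups. Condition~\eqref{eq:star} supplies the characters needed for Theorem~\ref{thm:general}.

\begin{lemma}\label{lem:characters}
Let $T\leq G\leq\Aut(T)$ satisfy~\eqref{eq:star}. Then there are a finite group $\widehat{G}$ and an epimorphism $\pi\colon\widehat{G}\to GT^*$ with the following property. For the action of $\widehat{G}$ on $\Omega$ and suitable $u_0$, $v_0$ and $w$, the stabilizer $P=\widehat{G}_{u_0}$ has linear characters $\alpha$ and $\beta$ satisfying~\eqref{eq:compatible} such that $\alpha\beta$ is trivial on $\ker\pi$ and nontrivial on $P\cap\pi^{-1}(T)$.
\end{lemma}

\begin{proof}
Put $s:=s(G)$, and let $\psi$ be the field automorphism induced by $\lambda\mapsto\lambda^s$, so that $GT^*=T^*\rtimes\langle\psi\rangle$. Choose a character $\theta$ of $\F^\times$ of order $s-1$. Then $\theta(\lambda^s)=\theta(\lambda)$ for all $\lambda$, and $\theta^{q+1}\neq1$ by~\eqref{eq:star}. If $\F=\F_q$, the latter says that $\theta^2\neq1$.

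Suppose first that $T$ is $\PSL_2(q)$ or $\PSU_3(q)$, and let $d=2$ or $3$ accordingly. Take $\widehat{G}$ to be $\GL_2(q)\rtimes\langle\psi\rangle$ or $\GU_3(q)\rtimes\langle\psi\rangle$, where $\psi$ acts on matrix entries, and let $\pi$ be the quotient map by the scalar matrices. Let $w$ be the antidiagonal permutation matrix, which we also take as the Gram matrix of the Hermitian form. We identify $\Omega$ with the projective line or with the set of isotropic points, and let $u_0$ and $v_0$ be spanned by the first and last basis vectors. Then $P$ consists of the elements $A\psi^i$ with $A$ upper triangular, and $H$ of those with $A$ diagonal. Since $\theta$ is $\psi$-invariant,
\[
\alpha(A\psi^i):=\theta(A_{11})\quad\text{and}\quad\beta(A\psi^i):=\theta(A_{dd})^{-1}
\]
are linear characters of $P$. Conjugation by $w$ fixes $\psi$ and reverses the diagonal of a diagonal matrix, so~\eqref{eq:compatible} holds. The product
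\begin{equation}\label{eq:delta}
(\alpha\beta)(A\psi^i)=\theta(A_{11}/A_{dd})
\end{equation}
is trivial on scalars. The matrices $\mathrm{diag}(\lambda,\lambda^{-1})$ and $\mathrm{diag}(\lambda,\lambda^{q-1},\lambda^{-q})$ lie in $P\cap\pi^{-1}(T)$ in the respective cases. On them~\eqref{eq:delta} takes the values $\theta(\lambda)^2$ and $\theta(\lambda)^{q+1}$, which differ from $1$ for some $\lambda\in\F^\times$.

Suppose next that $T$ is $\Sz(q)$ or $\Ree(q)$, and take $\widehat{G}:=T\rtimes\langle\psi\rangle$ with $\pi$ the identity. Here $P=U\rtimes H$, where $U$ is a Sylow $p$-subgroup of $T$, and $H=H_0\rtimes\langle\psi\rangle$ with $H_0=\{h(\lambda)\mid\lambda\in\F_q^\times\}\cong\F_q^\times$ contained in $T$. The automorphism $\psi$ sends $h(\lambda)$ to $h(\lambda^s)$, and $w$ can be chosen to commute with $\psi$ and to invert $H_0$. Let both $\alpha$ and $\beta$ send $x\,h(\lambda)\psi^i$, with $x\in U$, to $\theta(\lambda)$. Then~\eqref{eq:compatible} holds, and $\alpha\beta$ restricts to $\theta^2\neq1$ on $H_0$.
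\end{proof}

We also need the transitive subgroups $L$ of $\Aut(T)$ that do not contain $T$. A maximal subgroup of $LT$ containing such an $L$ cannot contain $T$, so it forms a maximal factorization of $LT$ with a point stabilizer. These factorizations are listed by Liebeck, Praeger and Saxl~\cite[Theorems~A and~B, Tables~1 and~3]{LPS1990}. Their list, with~\cite{Atlas} for the structure of the subgroups in the small unitary cases, gives the following.

\begin{lemma}\label{lem:LPS}
Let $L\leq\Aut(T)$ be transitive on $\Omega$, and suppose that $L$ does not contain $T$. Then the following statements hold:
\begin{enumerate}[{\rm(a)}]
\item $T$ is neither $\Sz(q)$ nor $\Ree(q)$.
\item If $T=\PSU_3(q)$, then $q=3$ and $L\cap T$ lies in a subgroup $\PSL_2(7)$ of $T$, or $q=5$ and $L$ lies in a subgroup $S_7$ of $\Aut(T)$, or $q=8$ and $9$ divides $|LT:T|$.
\item If $T=\PSL_2(q)$, where $q\geq16$ is not prime, then $L$ normalizes a Singer subgroup.
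\end{enumerate}
\end{lemma}

\section{Fixed vectors and sharply transitive sets}\label{sec:proofs}

\subsection{Technical lemmas}

In the first two lemmas we assume the hypotheses of Theorem~\ref{thm:general}, keep the notation of Subsection~\ref{subsec:modules}, and write $\delta:=\alpha\beta$.

\begin{lemma}\label{lem:kernel}
There are nonzero complex numbers $\kappa(u,v)$, indexed by the ordered pairs of distinct points, such that
\begin{equation}\label{eq:kernel}
\kappa(gu,gv)=\alpha(g,u)\,\beta(g,v)\,\kappa(u,v)\quad\text{for all }g\in G.
\end{equation}
\end{lemma}

\begin{proof}
By $2$-transitivity, each pair of distinct points has the form $(u,v)=(xu_0,xv_0)$ with $x\in G$. Set
\[
\kappa(u,v):=\alpha(x,u_0)\,\beta(x,v_0).
\]
Any other choice of $x$ has the form $xh$ with $h\in H$. By~\eqref{eq:cocycle} and~\eqref{eq:values}, this change multiplies the right-hand side by $\alpha(h)\beta(w^{-1}hw)=1$. Thus $\kappa$ is well defined. Computing $\kappa(gu,gv)$ from the element $gx$ and applying~\eqref{eq:cocycle} gives~\eqref{eq:kernel}.
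\end{proof}

Equation~\eqref{eq:kernel} says that $e_v\mapsto\sum_{u\neq v}\kappa(u,v)e_u$ is a $\mathbb{C}G$-homomorphism from $M^{\beta^{-1}}$ to $M^\alpha$. In particular, it commutes with $\overline{Y}$. When $Y$ is sharply transitive, each matrix entry of this commutation relation equates two sums of $|\Omega|-1$ nonzero terms, and the terms agree one by one. We now multiply these terms instead of adding them.

\begin{lemma}\label{lem:rankone}
Let $Y\subseteq G$ be sharply transitive. Then there are functions $a,b\colon\Omega\to\mathbb{C}^\times$ such that
\[
\delta(z,u)=a(u)\,b(zu)\quad\text{for all }z\in Y\text{ and }u\in\Omega.
\]
Equivalently, $\overline{Y}$ has rank one on $M^\delta$.
\end{lemma}

\begin{proof}
Fix $z\in Y$ and $u\in\Omega$, and put $v:=zu$. As $y$ runs over $Y\setminus\{z\}$, the point $yu$ runs once over $\Omega\setminus\{v\}$, and the point $y^{-1}v$ runs once over $\Omega\setminus\{u\}$. For each such $y$, applying~\eqref{eq:kernel} to the pair $(u,y^{-1}v)$ yields
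\[
\kappa(yu,v)=\alpha(y,u)\,\beta(y,y^{-1}v)\,\kappa(u,y^{-1}v).
\]
Take the product of these equations, and multiply both sides by $\alpha(z,u)\beta(z,z^{-1}v)=\delta(z,u)$. The result is
\[
\delta(z,u)\prod_{x\neq v}\kappa(x,v)
=\prod_{y\in Y}\alpha(y,u)\cdot\prod_{y\in Y}\beta(y,y^{-1}v)\cdot\prod_{x\neq u}\kappa(u,x),
\]
where $x$ ranges over $\Omega$. Hence $\delta(z,u)=a(u)b(v)$, where
\[
a(u):=\prod_{y\in Y}\alpha(y,u)\prod_{x\neq u}\kappa(u,x)
\quad\text{and}\quad
b(v):=\prod_{y\in Y}\beta(y,y^{-1}v)\prod_{x\neq v}\kappa(x,v)^{-1}.
\]
Neither function depends on $z$. Finally, $\delta(z,u)$ is the coefficient of $e_v$ in $\overline{Y}e_u$, which gives the reformulation.
\end{proof}

The third lemma deals with the exceptions $q=3$ and $q=5$ in Lemma~\ref{lem:LPS}(b).

\begin{lemma}\label{lem:small}
No transitive action of $\PSL_2(7)$ of degree $28$, and no transitive action of $S_7$ of degree $126$, admits a sharply transitive subset.
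\end{lemma}

\begin{proof}
Suppose that $Y$ is such a subset. We may assume that it is normalized.

For $\PSL_2(7)$, the point stabilizer is $S_3$, so the elements without fixed points have order $4$ or $7$. The irreducible character $\chi$ of degree $8$ takes the values $0,-1,0,1$ on elements of order $2,3,4,7$, respectively. Its multiplicity in the permutation character is $(8+3\cdot0-2)/6=1$. But $\sum_{y\in Y}\chi(y)\geq8$, contrary to Lemma~\ref{lem:vanish}.

For $S_7$, the point stabilizer has order $40$ and hence has a normal Sylow $5$-subgroup. It is therefore the normalizer $F_{20}\times S_2$ of a group generated by a $5$-cycle. The permutation character of $S_5$ on the cosets of $F_{20}$ is $\chi^{(5)}+\chi^{(2,2,1)}$. By Pieri's rule, the permutation character of degree $126$ contains $\chi^{(5,2)}$, $\chi^{(2^3,1)}$ and $\chi^{(4,2,1)}$. Seven classes of $S_7$ do not meet $F_{20}\times S_2$. The values of the three characters on the identity and on these classes are as follows.
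\[
\begin{array}{c|cccccccc}
 &(1^7)&(3,1^4)&(3,2,1^2)&(3,2^2)&(3^2,1)&(4,3)&(6,1)&(7)\\ \hline
\chi^{(5,2)}&14&2&0&2&-1&0&-1&0\\
\chi^{(2^3,1)}&14&-1&-1&-1&2&-1&0&0\\
\chi^{(4,2,1)}&35&-1&-1&-1&-1&-1&1&0
\end{array}
\]
Their sum is $63$ at the identity and is even on the other seven classes. Its total over $Y$ is thus odd, whereas Lemma~\ref{lem:vanish} requires it to be $0$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:general} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $a$ and $b$ from Lemma~\ref{lem:rankone}. Since $\id\in Y$, we have $a(u)b(u)=1$ for all $u$. It follows that $b(u)\delta(y,u)=b(yu)$ for all $y\in Y$ and $u\in\Omega$. So the vector $m:=\sum_{u\in\Omega}b(u)e_u$ of $M^\delta$ satisfies
\[
ym=\sum_{u\in\Omega}b(u)\,\delta(y,u)\,e_{yu}=\sum_{u\in\Omega}b(yu)\,e_{yu}=m
\]
for every $y\in Y$. Consequently the whole group $\langle Y\rangle$ fixes $m$. If $x\in\langle Y\rangle\cap P$, then by~\eqref{eq:values} the coefficient of $e_{u_0}$ in $xm$ is $\delta(x)b(u_0)$. As $b(u_0)\neq0$, we conclude that $\delta(x)=1$.
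\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $L:=\langle Y\rangle$, a transitive subgroup of $G$. Take $\widehat{G}$, $\pi$, $P$, $\alpha$ and $\beta$ as constructed in Lemma~\ref{lem:characters}. Choose one preimage under $\pi$ for each element of $Y$, with the identity chosen over the identity. This gives a normalized sharply transitive subset $\widehat{Y}$ of $\widehat{G}$. Since $\ker\pi\leq P$, Theorem~\ref{thm:general} shows that
\begin{equation}\label{eq:stabilizer}
\pi^{-1}(L)\cap P=\big(\langle\widehat{Y}\rangle\cap P\big)\ker\pi\leq\ker(\alpha\beta).
\end{equation}
But $\alpha\beta$ is nontrivial on $\pi^{-1}(T)\cap P$. Hence $L$ does not contain $T$, and Lemma~\ref{lem:LPS} applies. In particular, $T$ is not a Suzuki or Ree group.

Suppose that $T=\PSU_3(q)$, so that $q\in\{3,5,8\}$. If $q=3$, then~\eqref{eq:star} gives $s(G)=9$, and so $G=T$. Thus $Y$ lies in a transitive subgroup $\PSL_2(7)$ of degree $28$. If $q=5$, then $Y$ lies in a transitive subgroup $S_7$ of degree $126$. Both are impossible by Lemma~\ref{lem:small}. If $q=8$, then~\eqref{eq:star} gives $s(G)\in\{8,64\}$. Hence $|G:T|$ divides $6$, which contradicts Lemma~\ref{lem:LPS}(b).

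Therefore $T=\PSL_2(q)$, and~\eqref{eq:star} means that $s(G)\geq4$. If $s(G)<q$, then $q$ is not prime and $q\geq s(G)^2\geq16$, so~(a) holds by Lemma~\ref{lem:LPS}(c).

It remains to treat $s(G)=q$, that is, $G\leq\PGL_2(q)$. Here $Y$ is a subgroup by Theorem~\ref{thm:TBL}, but this also follows from what we have proved. Indeed, $\theta$ is now faithful. By~\eqref{eq:delta} and~\eqref{eq:stabilizer}, every nonidentity element of $L_{u_0}$ is unipotent, and so fixes only $u_0$. Thus $L$ is regular or a Frobenius group. In either case the identity and the fixed-point-free elements of $L$ form a subgroup of order $q+1$, which must equal $Y$.

As $p$ does not divide $|Y|$, Dickson's classification (see~\cite[II.8.27]{Huppert1967}, applied to $\PGL_2(q)\leq\PSL_2(q^2)$) shows that $Y$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. The last three groups give~(b). Otherwise $Y$ has a nontrivial cyclic normal subgroup. A generator of it has no fixed point, so any matrix $A$ representing it generates a field $\F_q[A]$ of order $q^2$. This cyclic subgroup therefore lies in exactly one Singer subgroup, namely $\F_q[A]^\times/\F_q^\times$. By uniqueness $Y$ normalizes that Singer subgroup, and~(a) holds.
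\end{proof}

\subsection{Further consequences}\label{subsec:other}

In this subsection $T=\PSL_2(q)$. Let $C$ be a Singer subgroup and $N$ its normalizer in $\PGammaL_2(q)$. We may identify $\F_q^2$ with $\F_{q^2}$ so that $N$ is induced by the maps $v\mapsto\mu v^{p^j}$ with $\mu\in\F_{q^2}^\times$, and $C$ by those with $j=0$. Note that $TN=\PGammaL_2(q)$.

Writing $\Omega=\F_{q^2}^\times/\F_q^\times$ additively as $\mathbb{Z}_{q+1}$, the group $N$ consists of the maps $x\mapsto p^jx+c$. A sharply transitive subset has exactly one member sending $0$ to each $c$, and no two of its members agree at a point. So the sharply transitive subsets of $N$ are exactly the sets
\[
\{\,x\mapsto p^{j(c)}x+c\mid c\in\mathbb{Z}_{q+1}\,\}
\]
for which $\gcd\big(p^{j(c)}-p^{j(c')},\,q+1\big)$ does not divide $c-c'$ whenever $c\neq c'$. This is the familiar condition defining generalized Andr\'e systems~\cite{Foulser1967}, and it makes case~(a) of Theorem~\ref{thm:main} explicit.

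\begin{proof}[Proof of Corollary~\ref{cor:existence}]
By Theorem~\ref{thm:main} we may assume that $T=\PSL_2(q)$. If $q$ is even, then $C\leq T$ is sharply transitive. Let $q$ be odd. Consider the anisotropic quadratic form $Q(v):=v^{q+1}$, and split $\Omega$ into the two sets
\[
\Omega_\pm:=\{\langle v\rangle\mid\eta(Q(v))=\pm1\}.
\]
Multiplication by $\mu$ has determinant $Q(\mu)$, so $C_0:=C\cap T$ is regular on each of $\Omega_+$ and $\Omega_-$. The element $g\colon v\mapsto\mu v^{p^j}$ of $N$ interchanges the two sets if $\eta(Q(\mu))=-1$, and preserves them otherwise. When $g$ interchanges them, $C_0\cup C_0g$ is sharply transitive.

If $q\equiv3\pmod4$, take $g\colon v\mapsto\mu v^q$ with $Q(\mu)=-1$. This map is linear with determinant $-Q(\mu)=1$, and it interchanges $\Omega_+$ and $\Omega_-$. Hence $T$ contains a sharply transitive subset.

Now let $q\equiv1\pmod4$. Write the map $g\colon v\mapsto\mu v^{p^j}$ in coordinates as a field automorphism $\sigma\colon\lambda\mapsto\lambda^{p^i}$ followed by a matrix $A$. Then $Q\circ A=Q(\mu)Q^\sigma$, where $Q^\sigma$ is obtained by applying $\sigma$ to the coefficients of $Q$. Let $\Delta$ be the discriminant of $Q$, which is a nonsquare. Comparing discriminants gives $(\det A)^2\Delta=Q(\mu)^2\Delta^{p^i}$, that is,
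\[
Q(\mu)=\pm(\det A)\,\Delta^{-(p^i-1)/2}.
\]
Since $\eta(-1)=1$, we obtain $\eta(Q(\mu))=\varepsilon(g)$. Thus $g$ interchanges $\Omega_+$ and $\Omega_-$ precisely when $\varepsilon(g)=-1$.

If $\varepsilon$ is nontrivial on $G=T(G\cap N)$, then $G\cap N$ contains such an element $g$, and $C_0\cup C_0g\subseteq G$ is sharply transitive. Conversely, let $Y\subseteq G$ be normalized and sharply transitive. Case~(b) of Theorem~\ref{thm:main} does not occur for $q\equiv1\pmod4$, so $Y\subseteq N$ for a suitable choice of $C$. Some member of $Y$ interchanges $\Omega_+$ and $\Omega_-$, and $\varepsilon$ takes the value $-1$ on it.
\end{proof}

For odd $q$ and an automorphism $\sigma\colon\lambda\mapsto\lambda^{p^i}$ of $\F_q$, the set
\[
X_\sigma:=\PSL_2(q)\cup\big(\PGL_2(q)\setminus\PSL_2(q)\big)\sigma
\]
is sharply $3$-transitive. The graphs of its members are the circles of a Minkowski plane on $\Omega\times\Omega$. A \emph{flock} of this plane is a partition of its points into circles, in other words a sharply transitive subset of $X_\sigma$. Flocks of these planes were studied by Bonisoli~\cite{Bonisoli1989}. In the next corollary the construction is elementary, and only the nonexistence part is claimed as new.

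\begin{corollary}\label{cor:Minkowski}
Suppose that $q$ is odd and that the fixed field of $\sigma$ is not $\F_3$. Then the Minkowski plane of $X_\sigma$ has a flock if and only if $q\equiv3\pmod4$ or $p^i\equiv1\pmod4$.
\end{corollary}

\begin{proof}
For $q\equiv3\pmod4$, we found a sharply transitive subset of $T$ above. Let $q\equiv1\pmod4$. On the coset $X_\sigma\setminus T$ of $T$, the character $\varepsilon$ has the constant value $-(-1)^{(p^i-1)/2}$. If this value is $-1$, then any $g\in N$ in the coset gives the flock $C_0\cup C_0g$. If it is $1$, then $\varepsilon$ is trivial on $G:=\langle X_\sigma\rangle$. Since $s(G)\geq5$, Corollary~\ref{cor:existence} shows that there is no flock.
\end{proof}

\section{A conjecture and open questions}\label{sec:discussion}

\subsection{Small fixed fields}

Condition~\eqref{eq:star} cannot simply be deleted from Theorem~\ref{thm:main}, because $\PGammaU_3(8)$ has a regular subgroup of order $513$; see~\cite{LPS2010}. When~\eqref{eq:star} fails, the character $\alpha\beta$ built in Lemma~\ref{lem:characters} is trivial on $P\cap\pi^{-1}(T)$. Our argument then no longer prevents $\langle Y\rangle$ from containing $T$. We expect, however, that there are only finitely many exceptions.

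\begin{conjecture}\label{conj:all}
For all sufficiently large $q$, Theorem~\ref{thm:main} holds without condition~\eqref{eq:star}.
\end{conjecture}

Only the characteristics $2$ and $3$ are in question. By Lemma~\ref{lem:LPS} and Theorem~\ref{thm:main}, a normalized counterexample with $q$ large would have to generate a group $G\geq T$ with $s(G)\leq4$.

\subsection{The other $2$-transitive groups}

Apart from the alternating groups and the groups of rank one, there are two infinite families of nonabelian simple $2$-transitive groups. One is $\PSL_n(q)$ with $n\geq3$, acting on projective points, which contains a regular cyclic subgroup when $\gcd(n,q-1)=1$. The other is $\mathrm{Sp}_{2n}(2)$, with its two actions of degree $2^{n-1}(2^n\pm1)$. We have not found a way to apply Theorem~\ref{thm:general} to either family.

\begin{question}
Which of the groups $\PSL_n(q)$ with $n\geq3$ and $\gcd(n,q-1)>1$, and which of the groups $\mathrm{Sp}_{2n}(2)$ with $n\geq3$, contain a sharply transitive subset in a $2$-transitive action?
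\end{question}

\end{document}
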